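# The Lie groups with the weak Paley–Wiener property

Claude

*Autonomous unpublished manuscript*

**Abstract.** A locally compact group has the weak Paley–Wiener property if the Fourier transform of a nonzero compactly supported function is nonzero almost everywhere. We determine all Lie groups, and all almost connected locally compact groups, with this property. No type I or algebraicity hypothesis is made. In particular, every locally compact group without nontrivial compact subgroups has the property.

## 1. Introduction

All groups are second countable. A locally compact group $G$ has the *weak Paley–Wiener property* (wPW) if the two-sided translates of every nonzero $f\in C_c(G)$ span a dense subspace of $L^2(G)$. For type I groups this means that $\pi(f)\ne0$ for Plancherel-almost every $\pi$ [F, Remark 16]. By convolution, allowing bounded measurable $f$ of compact support gives the same property.

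**Known results.** For simply connected nilpotent Lie groups, wPW is due to Garimella [G1], Lipsman–Rosenberg [LR], Arnal–Ludwig [AL] and Kisil [Ki], after partial results of Moss [Mo] and Park [Pa]. Garimella [G2] treated completely solvable groups. Führ [F] gave sufficient conditions for type I extensions, treated motion groups, and proved wPW for simply connected solvable groups of type I with regularly embedded nilradical. A group with wPW has no nontrivial compact normal subgroup [F, Proposition 17]. Kaniuth, Lau and Schlichting [KLS], who studied a weaker topological property, proved the converse for SIN groups. To my knowledge, no characterization was known even for connected solvable groups.

**New results.**

**Theorem 1.** *An almost connected locally compact group $G$ has wPW if and only if it is a Lie group satisfying both of the following conditions.*

* **(A)** *No circle subgroup of $G$ fixes a point of $\mathfrak g^*$ whose coadjoint orbit has maximal dimension.*
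* **(B)** *If $K$ is a maximal compact subgroup, then $K\cap gKg^{-1}=\{1\}$ for some $g\in G$.*

**Theorem 2.** *An arbitrary Lie group has wPW if and only if each of its open normal subgroups with finitely many components satisfies (A) and (B).*

**Corollary 3.**

1. *Every locally compact group without nontrivial compact subgroups has wPW. In particular, every simply connected solvable Lie group has wPW.*
2. *A Lie group with contractible identity component has wPW if and only if it has no nontrivial finite normal subgroup.*
3. *A connected solvable Lie group has wPW if and only if it satisfies (A) and has no nontrivial compact central subgroup.*
4. *The connected reductive Lie groups with wPW are the groups $\widetilde{SL_2(\mathbb R)}^{\,r}\times\mathbb R^n$.*

*Proof.* The groups in 1 are Lie groups by the Gleason–Yamabe theorem. In 2 and 3 the relevant groups $K$ are finite or tori, so (B) says that $K$ acts faithfully on $\mathfrak g$. The kernel of this action is the largest compact normal subgroup, and is therefore characteristic. In a reductive group every circle lies in a Cartan subgroup, so (A) forces contractibility. The listed groups are the contractible reductive groups. ∎

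The two conditions are independent. The group $PSL_2(\mathbb R)$ satisfies only (B). The group $\mathbb R^5\rtimes SO(3)$, for the irreducible action, satisfies only (A).

Finite generic stabilizers need not be an obstruction. Let $\mathbb Z/2$ act on the Heisenberg group $N$ by $(x,y,z)\mapsto(-x,-y,z)$. Then $N\rtimes\mathbb Z/2$ has wPW, although the action on $\widehat N$ is trivial almost everywhere. So the "only if" half of [F, Theorem 9] needs a further hypothesis, such as commutativity of $N$. (The kernel formula in its proof omits the extension of a representation of $N$ to its stabilizer.)

**Method.** We use a Mackey descent, in the spirit of Kirillov, Duflo [Du] and Führ, but apply it to invariant subspaces rather than irreducible representations. This removes the need for regularity assumptions. Sections 2–4 set up the descent and analyse the groups at which it stops. Section 5 shows that (B) allows the remaining finite groups to be conjugated away from any compact set. Section 6 constructs counterexamples from differential operators when (A) fails. Section 7 treats infinitely many components.

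We freely use the following facts about a Lie group $G$ with finitely many components [H, Ch. XV]. Every compact subgroup lies in a maximal one $K$. These are all conjugate and meet every component. Quotients by closed connected normal subgroups preserve maximality. Finally, $G/K$ is $K$-equivariantly diffeomorphic to $\mathfrak g/\mathfrak k\cong\mathfrak k^\perp$. By the principal orbit theorem, it follows that:

> If (B) holds, almost every point of $\mathfrak k^\perp$ has trivial stabilizer in $K$. If (B) fails, no point does.

Let $\Omega$ be the $\sigma$-compact set of points of $\mathfrak g^*$ fixed by some circle. Then:

> (A) holds if and only if $\Omega$ is Lebesgue null.

Indeed, almost every point has an orbit of maximal dimension. Conversely, let a circle $T$ fix such a point $\ell$. By the Duflo–Vergne theorem $\mathfrak g_\ell$ is abelian, so $\mathfrak g_\ell\cap[\mathfrak t,\mathfrak g]=0$. The action map $G\times(\mathfrak g^*)^T\to\mathfrak g^*$ is therefore a submersion at $(1,\ell)$, and $\Omega$ has interior.

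## 2. Ideals

A *triple* $(H,U,\chi)$ consists of a Lie group $H$, a closed normal subgroup $U$, and an $H$-invariant unitary character $\chi$ of $U$. Put $Q=H/U$. Let $C_c(H,\chi)$ be the space of continuous functions with $f(hu)=\chi(u)^{-1}f(h)$ and compact support modulo $U$. Let $L^2(H,\chi)$ be its completion for left Haar measure on $Q$, and let $\lambda$ denote left translation.

These spaces are unchanged if we replace the triple by $(\tilde Q,\mathbb T,\mathrm{id})$, where
$$\tilde Q=(H\times\mathbb T)/\{(u,\chi(u)^{-1}):u\in U\}.$$
For $B\subset Q$ we write $\tilde B$ for its preimage in $\tilde Q$.

An *ideal* is a subspace $I\subset C_c(H,\chi)$ invariant under left and right translations. Its $L^2$-closure is $\bar I$, and "dense" always refers to $L^2$. Thus wPW says that every nonzero ideal of $C_c(G)$ is dense.

We use two standard facts; see [Di].

**(F1)** The left and right translations generate each other's commutants. Hence the operators commuting with both form an abelian von Neumann algebra.

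**(F2)** For countably many vectors $\xi_n\in\int_X^\oplus\mathcal H_x$, the closed span of the sets $L^\infty(X)\xi_n$ has fibres $\overline{\operatorname{span}}\{\xi_n(x)\}$.

Fact (F2) applies to ideals. An ideal has a countable subset that approximates each of its elements uniformly, with supports in a common compact set.

A closed normal subgroup $N$ of $Q$ *controls* $I$ if $\bar I$ is stable under multiplication by $L^\infty(Q/N)$. It suffices to check this on a self-adjoint family of bounded continuous functions separating the points of $Q/N$. Write $I|_N$ for the ideal of restrictions to $\tilde N$. By (F2), control is equivalent to
$$\bar I=\{\phi:\ \phi(x\,\cdot)|_{\tilde N}\in\overline{I|_N}\text{ for almost every }x\}.$$
Suppose $N$ controls $I$. Then $I$ is dense if $I|_N$ is. Also, if $N'\subset N$ is normal in $Q$ and controls $I|_N$, then $N'$ controls $I$.

Now let $A\supset U$ be a closed normal subgroup of $H$ such that $A/U$ is abelian and $\chi$ extends to a character of $A$. The set $Y$ of extensions is a torsor under $\widehat{A/U}$ and carries Haar measure. For $\psi\in Y$, with stabilizer $H_\psi$, put
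$$f^\psi(h)=\int_{A/U}f(ha)\psi(a)\,da,\qquad I_\psi=\{(\Delta_H/\Delta_{H_\psi})^{1/2}f^\psi|_{H_\psi}:f\in I\}.$$
Then $I_\psi$ is an ideal for the triple $(H_\psi,A,\psi)$.

**Lemma 4.** *For ideals $I,J$, we have $J\subset\bar I$ if and only if $J_\psi\subset\overline{I_\psi}$ for almost every $\psi$. In particular:*

1. *$I$ is dense if and only if almost every $I_\psi$ is dense.*
2. *If $N\supset A$ is closed and normal in $H$, and $(N\cap H_\psi)/A$ controls $I_\psi$ for almost every $\psi$, then $N/U$ controls $I$.*

*Proof.* The Plancherel theorem for $A/U$ gives $L^2(H,\chi)=\int_Y^\oplus\operatorname{Ind}_A^H\psi\,d\psi$. Right translations by $A$ generate $L^\infty(Y)$. So by (F2) the fibre of $\bar I$ at $\psi$ is the closure of $\{f^\psi:f\in I\}$.

On this fibre, left translation by $a\in A$ is multiplication by $h\mapsto\psi(h^{-1}ah)$. These functions generate $L^\infty(H/H_\psi)$. By (F2) and the quotient integral formula, the fibre consists of those $\phi$ for which $(\Delta_H/\Delta_{H_\psi})^{1/2}\phi(x\,\cdot)|_{H_\psi}$ lies in $\overline{I_\psi}$ for almost every $x$. This proves the first assertion.

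For 1, take $J=C_c(H,\chi)$. For 2, take for $J$ the span of $C_b(H/N)I$. ∎

**Lemma 5.** *Let $\xi:\mathbb C^d\to L^2(H,\chi)$ be entire. For almost every $t\in\mathbb R^d$, the closed two-sided invariant subspace generated by $\xi(t)$ contains $\xi(s)$ for all $s\in\mathbb C^d$.*

*Proof.* Diagonalize the abelian algebra in (F1), writing $L^2(H,\chi)=\int_X^\oplus\mathcal H_x$. The invariant subspace generated by a vector $\eta$ consists of all vectors supported on $\{x:\eta(x)\ne0\}$.

Write $\xi(t)=\sum t^\alpha\xi_\alpha$. For every $R$ we have $\sum R^{|\alpha|}\|\xi_\alpha\|<\infty$. Hence $t\mapsto\sum t^\alpha\xi_\alpha(x)$ is entire for almost every $x$. It is then either identically zero or nonzero for almost every real $t$. Apply Fubini's theorem. ∎

**Corollary 6.** *The kernel of a continuous homomorphism $\tau:Q\to\mathbb R^d$ controls every ideal.*

*Proof.* Apply Lemma 5 to $t\mapsto e^{it\cdot\tau}f$, for $f$ in a countable approximating subset of $I$. For some real $t$, the space $e^{it\cdot\tau}\bar I$ contains every $e^{is\cdot\tau}I$. So $\bar I$ is stable under all the characters $e^{is\cdot\tau}$, $s\in\mathbb R^d$. ∎

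We shall obtain such homomorphisms by *transfer*. If $A$ is an open central subgroup of $N$ and $N/A$ is locally finite, then a homomorphism $\tau:A\to\mathbb R^d$ extends uniquely to $N$. On a subgroup containing $A$ with index $m$, the extension is $x\mapsto\tau(x^m)/m$.

## 3. A control theorem

We need two uniqueness statements. The first is a classical lemma of Borel type.

**Lemma 7.** *Let $q_j$ be finitely many distinct quadratic forms on $\mathbb C^d$, and let $F_j$ be entire functions of exponential type. If $\sum F_je^{q_j}=0$, then all $F_j$ vanish.*

*Proof.* Restrict to a generic line through $0$, so that $q_j=c_j\zeta^2$ with distinct $c_j$, and discard the zero terms. If any remain, rotate $\zeta$ so that $\operatorname{Re}c_1>\operatorname{Re}c_j$ for $j\neq1$, after renumbering. Then $F_1$ has Gaussian decay on $\mathbb R$. Its Fourier transform is both entire and compactly supported, so $F_1=0$, a contradiction. ∎

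Let $S_1$ be the universal cover of $SU(1,1)\cong SL_2(\mathbb R)$. Write $(\alpha(s),\beta(s))$ for the first row of the image of $s\in S_1$. The function $\log\alpha$ is single-valued on $S_1$, and a generator $z_0$ of the centre adds $\pi i$ to it. With $d\zeta$ normalized Haar measure, put
$$\Phi_{a,b}=\int_{|\zeta|=1}(\alpha+\beta\zeta)^{-a}\,\overline{(\alpha+\beta\zeta)}^{\,-b}\,d\zeta .$$
This is entire in $(a,b)\in\mathbb C^2$, and
$$\Phi_{a,0}=\alpha^{-a},\qquad\Phi_{0,b}=\bar\alpha^{-b},\qquad\Phi_{a,b}(z_0s)=e^{-\pi i(a-b)}\Phi_{a,b}(s).$$

**(P1)** (Pukánszky [Pu].) The Plancherel measure of $S_1$ is absolutely continuous in the parameters of three families of irreducible representations, and is carried by them. Their members have $\Phi_{a,b}$ as a matrix coefficient. The principal series has $(a,b)=(\frac12+i\nu+\sigma,\frac12+i\nu-\sigma)$ with $\nu>0$, $0<\sigma<1$. The two relative discrete series have parameters $(a,0)$, $a>1$, and $(0,b)$, $b>1$.

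**Lemma 8.** *Let $f_j\in C_c(S_1)$ be finitely many functions, and let $\kappa_j\in[0,1)$ be distinct. Suppose that*
$$\sum_je^{-\pi ia\kappa_j}\int f_j(s)\,\alpha(xsy)^{-a}\,ds=0\qquad(a\in\mathbb C,\ x,y\in S_1).$$
*Then all $f_j$ vanish.*

*Proof.* Take $x=y$ with real entries and $\beta(x)/\alpha(x)=\rho\in[0,1)$. Then $\alpha(xsy)$ is a constant multiple of
$$p_\rho(s)=(\alpha+\rho\bar\beta)+\rho(\beta+\rho\bar\alpha).$$
Since $|\beta|<|\alpha|$ and $|\beta+\rho\bar\alpha|<|\alpha+\rho\bar\beta|$, the continuous argument of $p_\rho$ differs from that of $\alpha$ by less than $\pi$.

As $\rho\to1$, $p_\rho$ tends to $p=2\operatorname{Re}(\alpha+\beta)$. Off the null set $\{p=0\}$ we get $\log p_\rho(s)\to\log|p(s)|+\pi i\,n(s)$. Here $n(s)$ is a locally bounded integer-valued function, and $n(z_0s)=n(s)+1$. Put
$$M_nf(\xi)=\int_{n(s)=n}f(s)|p(s)|^{-i\xi}\,ds .$$
Taking $a=i\xi$ and using dominated convergence gives a finite relation
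$$\sum_{j,n}e^{\pi\xi(\kappa_j+n)}M_nf_j(\xi)=0\qquad(\xi\in\mathbb R).$$

The exponents $\kappa_j+n$ are distinct, and the functions $M_nf_j$ are bounded. If they are not all zero, the nonzero one with largest exponent decays exponentially as $\xi\to+\infty$. But it is the Fourier transform of a finite measure on a half-line, so $\int\log|M_nf_j|\,(1+\xi^2)^{-1}d\xi>-\infty$. This is a contradiction.

The hypothesis is stable under simultaneous translation. So each $f_j$ lies in the space $\mathcal N$ of functions whose two-sided translates are killed by every $M_n$. We show that $\mathcal N=0$.

Let $f\in\mathcal N$. Then $f$ annihilates all translates of $p^m$, $m\geq0$. As $p^m$ is a nonzero coefficient of $\operatorname{Sym}^m\mathbb C^2$, these translates span all polynomials on $SU(1,1)$. So the pushforward of $f$ to $SU(1,1)=S_1/\langle z_0^2\rangle$ vanishes, and $f=(1-\lambda(z_0^2))f'$ with $f'\in C_c(S_1)$.

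We have $M_nf=M_nf'-M_{n-2}f'$, and $M_nf'=0$ for large $|n|$. The same holds for translates, so $f'\in\mathcal N$. Iterating, the restriction of $f$ to any coset of $\langle z_0\rangle$ is a Laurent polynomial divisible by every power of $1-z_0^2$. Hence $f=0$. ∎

Write $\Lambda(Q)$ for the largest locally finite normal subgroup of $Q$. If $Q^0$ is torsion-free, then $\Lambda(Q)$ meets each component at most once, so it is closed and discrete. Call a closed vector subgroup $V\subset Q$ *symplectic* if the commutator form of $\tilde V$ is nondegenerate. We allow $V=1$.

**Proposition 9.** *Suppose that $Q$ has a normal symplectic subgroup $V$ with $(Q/V)^0\cong S_1^r\times\mathbb R^n$. Then $\Lambda(Q)$ controls every ideal $I$.*

*Proof.* We take $H=\tilde Q$ and induct on $\dim Q$. Whenever a normal subgroup $N$ controls $I$, we may replace $(Q,I)$ by $(N,I|_N)$, because $\Lambda(N)$ is normal in $Q$ and lies in $\Lambda(Q)$.

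**Case 0: $Q$ is discrete.** The projection onto $\bar I$ commutes with all translations. The modulus of its matrix entry at $(q,q')$ therefore depends only on the conjugacy class of $q^{-1}q'$. Its rows are square summable. So the subgroup $N$ of elements with finite conjugacy class controls $I$.

By Neumann's theorem [N], $N/\Lambda(N)$ is torsion-free abelian. Being countable, it embeds in $\mathbb R$. Apply Corollary 6.

**Case 1: $V\neq1$.** Choose a complement $\mathfrak v$ to the centre of the Heisenberg algebra $\operatorname{Lie}\tilde V$. The group $V$ acts simply transitively on such complements. So $Q=L\ltimes V$, where $L$ is the stabilizer of $\mathfrak v$.

Let $\pi$ be the Schrödinger representation of $\tilde V$, on a Hilbert space $\mathcal S$. Let $\hat L\to\tilde L$ be the pullback of the metaplectic double cover, and let $\mu$ be its Weil representation on $\mathcal S$. The transform
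$$\hat f(l)=\mu(l)\int_{\mathfrak v}f(l\exp v)\,\pi(\exp v)\,dv$$
gives a unitary equivalence
$$L^2(H,\chi)\cong HS(\mathcal S)\otimes L^2(\hat L,\chi').\tag{1}$$
Here $\chi'(t,\epsilon)=t\epsilon$ on the kernel $\mathbb T\times\{\pm1\}$ of $\hat L\to L$.

Translations by $\tilde V$ become left and right multiplication by $\pi$ on the first factor. Translations by $\tilde L$ become the corresponding multiplications by $\mu$, tensored with translations. Hence $\bar I=HS(\mathcal S)\otimes\overline{I'}$, where $I'$ is the ideal spanned by the matrix entries of the functions $\hat f$, $f\in I$. By induction $\Lambda(L)$ controls $I'$, so $\Lambda(L)V$ controls $I$. We may thus assume that $L$ is discrete and locally finite.

Write $L$ as an increasing union of finite groups. Their spaces of invariant quadratic forms on $\mathfrak v$ eventually stabilize. So $L$ preserves a positive definite form, and hence a complex structure compatible with the symplectic form. In the associated Fock model, the exponential vectors $e_a$, $a\in\mathfrak v$, are total and satisfy
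$$\langle e_a,e_b\rangle=e^{\langle a,b\rangle},\qquad\pi(\exp v)e_a=e^{-|v|^2/2-\langle a,v\rangle}e_{a+v},\qquad\mu(l)e_a\in\mathbb T\,e_{la}.$$
Consequently
$$\langle\hat f(l)e_a,e_b\rangle=e^{\langle la,b\rangle}F_l(a,\bar b),$$
where $F_l$ is entire of exponential type because $f$ has compact support.

Let $L_0$ be the kernel of the action of $L$ on $\mathfrak v$. If $\eta\perp I'$, then the finite sum $\sum_{l\in L}\overline{\eta(l)}F_le^{\langle la,b\rangle}$ vanishes. By Lemma 7, so does the sum over each coset of $L_0$. Thus $L_0$ controls $I'$, and we may assume $L=L_0$. Now $\mu$ is scalar, and the formula for $\bar I$ shows that $\bar I$ is stable under $L^\infty(V)$. So the locally finite normal subgroup $L$ controls $I$.

**Case 2: $V=1$ and $n>0$.** If $\mathbb R^n$ is symplectic, apply Case 1 to it. Otherwise let $A\ne1$ be the radical of the commutator form on $\mathbb R^n$. It is a normal vector subgroup of $Q$, and $\tilde A$ is central in $\tilde Q^0$.

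The group $Q$ acts on the affine space of extensions $\psi$ of $\chi$ to $\tilde A$ through a countable group of affine maps. So almost every stabilizer equals the centralizer $Q_1$ of $\tilde A$. Define $N$ by $N/A=\Lambda(Q_1/A)$. By induction and Lemma 4, $N$ controls $I$. Transfer gives a retraction $N\to A$, whose kernel is locally finite. Apply Corollary 6.

**Case 3: $Q^0=S=S_1^r$.** We have $\tilde Q^0=S\times\mathbb T$, and $S$ is normal in $\tilde Q$. Let $Z=\mathbb Z^r$ be the centre of $S$. By Lemma 4 applied to $Z\times\mathbb T$, the centralizer of $Z$ controls $I$. So assume that $Z$ is central.

An automorphism of $S$ fixing $Z$ pointwise is inner, since $\operatorname{Out}S$ acts faithfully on $Z$ by signed permutations. Hence $\tilde Q=CS$, where $C$ is the centralizer of $S$. Here $C\cap S=Z$, and $C/\mathbb T$ is discrete.

The Plancherel theorem for $S$, together with (F2), gives
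$$\bar I=\int_{\widehat S}^\oplus HS(\mathcal H_\pi)\otimes\overline{I_\pi}\;d\pi,\qquad I_\pi=\Big\{c\mapsto\int_Sf(cs)\Phi_\pi(s)\,ds:\ f\in I\Big\}.\tag{2}$$
Here $\Phi_\pi$ is any nonzero coefficient of $\pi$; one suffices because $I$ is translation invariant. If $\theta_\pi$ is the central character, then $I_\pi$ is an ideal for $(C,\mathbb TZ,\chi\theta_\pi)$. Case 0 applied to these ideals shows that the preimage of $\Lambda(Q/S)$ controls $I$. So assume that $Q/S$ is locally finite. Transfer then gives a homomorphism $\tau:C/\mathbb T\to\mathbb R^r$ that is the identity on $Z$.

Fix one of the $3^r$ products of the families in (P1). Its real parameter $t\in\mathbb R^d$ determines $(a,b)\in\mathbb C^r\times\mathbb C^r$ affinely. For complex $t$, put $\Phi_t=\bigotimes_j\Phi_{a_j,b_j}$ and
$$f_t(c)=e^{-\pi i(a-b)\cdot\tau(c)}\int_Sf(cs)\Phi_t(s)\,ds .$$
This is an entire function of $t$ with values in the *fixed* space $L^2(C/Z,\chi)$. When $t$ is the parameter of $\pi$, the ideal $\{f_t:f\in I\}$ is $I_\pi$ multiplied by a unitary character of $C$. By Lemma 5, for almost every such $t$ its closure is
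$$\mathcal M=\overline{\operatorname{span}}\{f_{t'}:f\in I,\ t'\in\mathbb C^d\}.$$

Let $\eta\perp\mathcal M$ and $f\in I$. For $\kappa\in[0,1)^r$ put
$$g_\kappa(s)=\sum_{c\in C/\mathbb T,\ \tau(c)=\kappa}\overline{\eta(c)}f(cs).$$
Only finitely many terms are nonzero. For all complex $t$ and all $x,y\in S$,
$$\sum_\kappa e^{-\pi i(a-b)\cdot\kappa}\int g_\kappa(s)\Phi_t(xsy)\,ds=0 .$$
In each factor, the complex parameters include all $(a_j,0)$ or all $(0,b_j)$. Applying Lemma 8 or its complex conjugate to one factor at a time gives $g_\kappa=0$ for every $\kappa$.

The equations $g_\kappa=0$ persist when $f$ is multiplied by $\varphi\in C_b(\tilde Q/C)=C_b(S/Z)$. They imply $\eta\perp(\varphi f)_t$. So $(\varphi f)_t\in\mathcal M$, and (2) gives $\varphi f\in\bar I$. Thus the discrete group $C/\mathbb T$ controls $I$, and Case 0 finishes the proof. ∎

## 4. The descent

In this section $G$ is a Lie group such that $G^0$ has no central circle. Write $\mathfrak z$ for the centre of $\mathfrak g$.

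Call a subalgebra $\mathfrak a$ *unipotent* if $\operatorname{ad}_{\mathfrak g}X$ is nilpotent for all $X\in\mathfrak a$. Its connected subgroup is closed and simply connected. Indeed, $\mathfrak a+\mathfrak z$ belongs to the identity component of the preimage under $\operatorname{Ad}$ of a unipotent linear group. This component is closed and nilpotent, and it is simply connected because any circle in it would be central in $G^0$.

For a subalgebra $\mathfrak h$, let $\mathfrak n(\mathfrak h)$ be the set of $\operatorname{ad}_{\mathfrak g}$-nilpotent elements of its radical. By Lie's theorem, this is the largest unipotent ideal of $\mathfrak h$, and it contains $[\mathfrak h,\operatorname{rad}\mathfrak h]$. So $\mathfrak h/\mathfrak n(\mathfrak h)$ is reductive.

Given $\ell\in\mathfrak g^*$, start with $H_0=G$ and $\mathfrak u_0=0$. Define inductively
$$\mathfrak w_j=\{X\in\mathfrak n(\mathfrak h_j):[X,\mathfrak n(\mathfrak h_j)]\subset\mathfrak u_j\},\qquad\mathfrak u_{j+1}=\{X\in\mathfrak w_j:\ell([X,\mathfrak w_j])=0\},$$
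and let $H_{j+1}$ be the stabilizer of $\ell|_{\mathfrak u_{j+1}}$ in $H_j$. Put $U_j=\exp\mathfrak u_j$ and $\chi_j(\exp X)=e^{i\ell(X)}$.

Each $(H_j,U_j,\chi_j)$ is a triple, and each step is of the kind in Lemma 4, with $A=U_{j+1}$. The set $Y$ at step $j$ is the affine space of extensions of $\ell|_{\mathfrak u_j}$ to $\mathfrak u_{j+1}$. The sequence stabilizes at a *terminal triple* $(H,U,\chi)$. Every $\ell'\in\ell+\mathfrak u^\perp$ gives the same sequence, and $G_{\ell'}\subset H$.

Let $\mathfrak n=\mathfrak n(\mathfrak h)$. We claim that $V=(\exp\mathfrak n)/U$ is a normal symplectic subgroup of $Q=H/U$. At the terminal stage, $\ell([\cdot,\cdot])$ is nondegenerate on $\mathfrak w/\mathfrak u$, which is the centre of $\mathfrak n/\mathfrak u$. Its orthogonal complement is an ideal of the nilpotent algebra $\mathfrak n/\mathfrak u$ that meets the centre trivially, so it is zero. Hence $\mathfrak w=\mathfrak n$, proving the claim.

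If $H$ contains no circle, then $(Q/V)^0$ is reductive and contractible. **In that case Proposition 9 applies to the terminal triple.**

An ideal $I\subset C_c(G)$ descends to
$$I_\ell=\{\delta f^\chi|_H:f\in I\},\qquad f^\chi(g)=\int_Uf(gu)\chi(u)\,du,\qquad\delta=(\Delta_G/\Delta_H)^{1/2}.$$

**Lemma 10.** *One can choose $\ell$ to meet countably many requirements of the following kinds:*

1. *$I_\ell$ is dense, for a given dense ideal $I$;*
2. *$f^\chi\not\equiv0$ on $G$, for a given nonzero $f\in C_c(G)$;*
3. *a given conull subset of $\mathfrak m^\perp$ is conull in the nonempty affine space $\mathfrak m^\perp\cap(\ell+\mathfrak u^\perp)$, where $\mathfrak m$ is the Lie algebra of a given compact subgroup (possibly $\mathfrak m=0$).*

*One may add one further requirement: either that $I_\ell$ is not dense, for a given non-dense ideal $I$, or that $\ell$ lies in a given Borel set of positive measure.*

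*Proof.* Choose the restrictions $\ell|_{\mathfrak u_j}$ successively, preserving each requirement at each step. A requirement of kind 1, 2 or 3 excludes only a null subset of $Y$. For 1 this is Lemma 4. For 2 it is the analyticity of the Fourier transform on the vector group $U_{j+1}/U_j$. For 3 it is Fubini's theorem: the affine map $\mathfrak m^\perp\cap(\ell+\mathfrak u_j^\perp)\to Y$ is onto, because $\mathfrak m\cap\mathfrak u_{j+1}=0$.

Non-density, or positivity of measure in $\ell+\mathfrak u_j^\perp$, is preserved by a non-null set of choices, by Lemma 4 or Fubini's theorem respectively. ∎

We next describe terminal triples that contain a circle. The Lie algebra of $\tilde Q$ is
$$\tilde{\mathfrak q}=(\mathfrak h\oplus\mathbb R\mathbf e)/\{Y-\ell(Y)\mathbf e:Y\in\mathfrak u\}.$$
Let $0\ne X\in\mathfrak h$ satisfy $\exp X=1$, and denote its image in $\tilde{\mathfrak q}$ also by $X$. Then $X\notin\mathbb R\mathbf e$, and $\operatorname{ad}X$ is semisimple. Choose the complement $\mathfrak v$ of Case 1 above to be $\operatorname{ad}X$-stable. Then $\tilde{\mathfrak q}=\tilde{\mathfrak l}\oplus\mathfrak v$ and $X\in\tilde{\mathfrak l}$.

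Since $\tilde{\mathfrak l}/\mathbb R\mathbf e$ is reductive, $\tilde{\mathfrak l}=\mathfrak s\oplus\mathfrak c$ is a sum of commuting ideals, with $\mathfrak s$ semisimple and $[\mathfrak c,\mathfrak c]\subset\mathbb R\mathbf e$. On $\mathfrak c$ the operator $\operatorname{ad}X$ is both nilpotent and semisimple, so it is zero. Thus $X$ lies in a Cartan subalgebra $\mathfrak j$ of the reductive algebra
$$\mathfrak r=\mathfrak s\oplus\operatorname{centre}(\mathfrak c).$$
We call $(X,\mathfrak v,\mathfrak j)$ a *circle datum*.

**Lemma 11.** *If $H$ contains a circle, then $\Omega$ contains a nonempty open subset of $\ell+\mathfrak u^\perp$.*

*Proof.* Take a circle datum. Extensions of $\ell|_{\mathfrak u}$ to $\mathfrak h$ correspond to functionals on $\tilde{\mathfrak q}$ equal to $1$ at $\mathbf e$. Each is conjugate, by a unique element of $V$, to one vanishing on $\mathfrak v$. Those that also vanish on $[\mathfrak j,\mathfrak s]$ are fixed by $\exp\mathbb RX$. The conjugates of a Cartan subalgebra of $\mathfrak s$ contain an open set. Hence, for an open set of $\ell'\in\ell+\mathfrak u^\perp$, the restriction $\ell'|_{\mathfrak h}$ is fixed by a circle in $H$. By averaging, this circle fixes a point of $\ell'+\mathfrak h^\perp$.

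It remains to see that $U$ is transitive on $\ell'+\mathfrak h^\perp$. For $Y\in\mathfrak u_{j+1}$, the element $\exp Y$ changes $\ell'|_{\mathfrak h_j}$ by $-\ell\circ\operatorname{ad}Y$; the higher terms vanish because $\ell([\mathfrak u_{j+1},\mathfrak u_{j+1}])=0$. These functionals fill the annihilator of $\mathfrak h_{j+1}$ in $\mathfrak h_j^*$. Downward induction on $j$ proves transitivity. ∎

## 5. Groups satisfying (A)

In this section $G$ has finitely many components and satisfies (A). In particular $G^0$ has no central circle. We always require in Lemma 10 that $\Omega$ be null in $\ell+\mathfrak u^\perp$. By Lemma 11, $H$ then contains no circle, so its compact subgroups are finite.

Note that $\mathfrak z\subset\mathfrak u_1\subset\mathfrak u$. The group $U$ acts freely and properly on $G/K$. So $U\backslash G/K$ is a connected manifold, on which $H$ acts. An element of $K\cap H$ has finite order and fixes the base point. It therefore acts trivially on this manifold if and only if it acts trivially on the tangent space $\mathfrak g/(\mathfrak k+\mathfrak u)$.

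**Lemma 12.** *Let $F\subset H$ be a finite subgroup acting faithfully on $U\backslash G/K$. For every compact $C\subset G$ there is $x\in G$ such that*
$$x\,(F\setminus\{1\})\,U\,x^{-1}\cap C=\varnothing .$$

*Proof.* Let $B'\subset B$ be subgroups normalized by $F$. Say that $M\subset F$ *escapes in* $(B,B')$ if, for every compact $C$, some $x\in B$ has $xMB'x^{-1}\cap C=\varnothing$.

If $M_1$ escapes in $(B,B')$ and $M_2$ escapes in $(B',B'')$, then $M_1\cup M_2$ escapes in $(B,B'')$. To see this, choose $x\in B$ for $M_1$ and $C$. Then choose $y\in B'$ for $M_2$ and $x^{-1}Cx$. Since $yM_1B''y^{-1}\subset M_1B'$, the element $xy$ works. So it suffices to find a chain of subgroups, starting at $U$, such that every $m\in F\setminus\{1\}$ escapes at some step, simultaneously with the other elements assigned to that step.

*The chain.* By the Borel–Tits theorem [BT], the image of $\mathfrak u$ in $\mathfrak g/\operatorname{rad}\mathfrak g$ lies in the nilradical of a parabolic subalgebra stable under every automorphism that preserves this image. Let $\mathfrak p\subset\mathfrak g$ be the preimage of that parabolic. It is $F$-stable, and $\mathfrak u\subset\mathfrak n(\mathfrak p)$.

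Take the iterated normalizers of $\mathfrak u$ in $\mathfrak n(\mathfrak p)$, followed by $\operatorname{rad}\mathfrak p$ and $\mathfrak p$. This gives an $F$-stable chain
$$\mathfrak u=\mathfrak b_1\lhd\mathfrak b_2\lhd\dots\lhd\mathfrak b_s=\mathfrak p .$$
After refining the nilpotent quotients by their derived series, all quotients are abelian except the last, which is semisimple or zero.

Let $Z$ be the centre of $G^0$. Put $B_0=U$ and $B_i=Z\langle\exp\mathfrak b_i\rangle$ for $i\geq1$. The groups $B_i/Z$ are closed and connected. Since $G^0/Z$ is linear, the quotients of $G^0/Z$ and of $B_s/Z$ by their radicals have finite centre.

*Adapted compact subgroups.* Choose increasing maximal compact subgroups of
$$FB_1/Z\subset\dots\subset FB_s/Z\subset G/Z,$$
all containing the image of $F$. Let $K'\subset G$ be the preimage of the last one. The Iwasawa decomposition gives $\mathfrak k'+\mathfrak p=\mathfrak g$.

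Since $G/K'$ is contractible, $K'\cap G^0$ is connected. A maximal compact subgroup of $K'$ is maximal compact in $G$. The hypothesis does not depend on the choice of $K$, so we may assume $F\subset K\subset K'$. As $K'^0/Z$ is compact, $K'^0$ is the direct product of $K^0$ and a vector group. Put
$$E_1=\mathfrak k'/(\mathfrak k+\mathfrak z),\qquad E_i=\mathfrak b_i/(\mathfrak b_{i-1}+\mathfrak k'\cap\mathfrak b_i)\quad(i\ge2).$$
In the filtration
$$\mathfrak k+\mathfrak u\subset\mathfrak k'+\mathfrak b_1\subset\dots\subset\mathfrak k'+\mathfrak b_s=\mathfrak g,$$
the $i$-th quotient is a quotient of $E_i$. Since $F$ is faithful on $\mathfrak g/(\mathfrak k+\mathfrak u)$, every $m\ne1$ acts nontrivially on some $E_i$. Let $M_i$ be the set of elements of $F$ acting nontrivially on $E_i$. We show that $M_i$ escapes in $(B_i,B_{i-1})$.

*The abelian steps, including $i=1$.* There is a continuous $F$-equivariant homomorphism $\tau:B_i\to E_i$, trivial on $B_{i-1}$, whose image spans $E_i$. For $i\ge2$, divide $B_i/B_{i-1}$ by its maximal torus. For $i=1$, restrict the natural map $K'^0\to E_1$ to the cocompact subgroup $Z$, and use $Z\cap U=\exp\mathfrak z$.

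Choose $x\in B_i$ such that $\tau(x)$ is fixed by no $m\in M_i$. For $b\in B_{i-1}$,
$$\tau(m^{-1}x^nmb\,x^{-n})=n\,(m^{-1}-1)\tau(x).$$
This tends to infinity and is independent of $b$, as required.

*The semisimple step.* The space $E_s$ is the tangent space, at a point $o$ fixed by $F$, of the nonpositively curved symmetric space of $B_s/B_{s-1}$. Choose $v\in E_s$ fixed by no $m\in M_s$. Choose $x_t\in B_s$ with $x_t^{-1}o=\exp_o(tv)$. Then for all $b\in B_{s-1}$,
$$d(o,x_tmb\,x_t^{-1}o)\ge t\,|v-mv|\longrightarrow\infty .\qquad∎$$

**Proposition 13.** *If $G$ satisfies (A) and (B), it has wPW.*

*Proof.* Suppose that $0\ne f\in C_c(G)$ generates a non-dense ideal $I$. By Lemma 10, choose $\ell$ such that:

* $H$ contains no circle, and $I_\ell$ is not dense;
* $(f(\,\cdot\,x^{-1}))^\chi\ne0$ for all $x$ in a countable dense subset of $G$;
* the affine space $\mathcal A=\mathfrak k^\perp\cap(\ell+\mathfrak u^\perp)$ contains a point with trivial stabilizer in $K$.

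Write $\Lambda(H/U)$ as an increasing union of finite groups. Increasing maximal compact subgroups $F_n$ of their preimages in $H$ are complements to $U$. The fixed sets of the $F_n$ in $G/K$ form a decreasing sequence of nonempty closed connected submanifolds, so they stabilize. Thus $F=\bigcup F_n$ is relatively compact in $H$, hence finite. The preimage of $\Lambda(H/U)$ is $FU$.

The group $F$ acts faithfully on $U\backslash G/K$. Suppose $m\in F$ acts trivially. Then $m\in Uk$ for some $k\in K\cap H$ acting trivially on $\mathfrak g/(\mathfrak k+\mathfrak u)$. So $k$ acts on $\mathcal A$ by a translation of finite order, and therefore fixes $\mathcal A$ pointwise. Hence $k=1$, and $m=1$.

Apply Lemma 12 with $C=(\operatorname{supp}f)^{-1}\operatorname{supp}f$. The conclusion is an open condition on $x$, so we may assume that $\phi=(f(\,\cdot\,x^{-1}))^\chi$ is nonzero. Choose $y$ with $\phi(y)\ne0$.

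The function $\phi$ is supported in $(\operatorname{supp}f)xU$. If $\phi(ym)\ne0$ for some $m\in F$, then $C$ meets $xmUx^{-1}$, so $m=1$. Thus $\delta\,\phi(y\,\cdot)|_H\in I_\ell$ restricts on $FU$ to a nonzero function supported on $U$. Its translates span $L^2(FU,\chi)$. By Proposition 9, $FU/U$ controls $I_\ell$. So $I_\ell$ is dense, a contradiction. ∎

Call an ideal of $C_c(G)$ an *obstruction* if it is nonzero, not dense, and invariant under all automorphisms of $G$.

**Proposition 14.** *If $G$ satisfies (A) but not (B), it has an obstruction.*

*Proof.* Let $I$ be spanned by the functions in $C_c(G)$ that are left invariant under some maximal compact subgroup. Suppose $I$ is dense. Choose $\ell$ so that $I_\ell$ is dense and $H$ contains no circle.

Every point $\ell'$ of $\mathcal A=\mathfrak k^\perp\cap(\ell+\mathfrak u^\perp)$ has a nontrivial stabilizer in $K$. Since $G_{\ell'}\subset H$, this stabilizer lies in the finite group $K\cap H$. An affine space is not a finite union of proper affine subspaces, so some $1\ne m\in K\cap H$ fixes all of $\mathcal A$. Then $m$ acts trivially on $\mathfrak g/(\mathfrak k+\mathfrak u)$, and hence on $U\backslash G/K$.

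Consequently every $gKg^{-1}$ contains an element $m_g\in mU$. By conjugacy of maximal compact subgroups in $\langle m\rangle U$, this element is $U$-conjugate to $m$. Since $U$ acts by scalars on $L^2(H,\chi)$, we have $\lambda(m_g)=\lambda(m)$ there. So $\lambda(m)$ fixes every vector of $I_\ell$. But $m\notin U$, so $\lambda(m)\neq1$. This contradicts density. ∎

## 6. Groups violating (A)

We use the following consequence of the Plancherel theorem for reductive groups. That theorem is due to Harish-Chandra, and to Herb and Wolf [HW] when the centre is infinite.

**(P2)** Let $R$ be a connected Lie group with reductive Lie algebra, $\mathfrak j$ a Cartan subalgebra, and $\chi$ a character of a compact central subgroup. The series attached to $\mathfrak j$ contributes a nonzero summand to $L^2(R,\chi)$. Its members have infinitesimal characters $\nu\in\mathfrak j_{\mathbb C}^*$ such that $\nu(X)\in\pi i\mathbb Z$ whenever $X\in\mathfrak j$ and $\exp X=1$.

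The last condition is the integrality of the inducing relative discrete series parameter, up to a half-sum of roots.

**Proposition 15.** *A connected Lie group $G$ that violates (A) has an obstruction.*

*Proof.* If $G$ has a central circle, take the functions invariant under the maximal central torus. So assume it has none. Then Section 4 applies, and $\operatorname{Aut}(G)$ has finitely many components by a theorem of Dani [Da]. We write $\mathcal U$ for complex enveloping algebras.

**Step 1: operators on the terminal group.** Let $\ell\in\Omega$, so that $H$ contains a circle. The algebra
$$\mathcal U_\chi=\mathcal U(\mathfrak h)/(Y-i\ell(Y):Y\in\mathfrak u)=\mathcal U(\tilde{\mathfrak q})/(\mathbf e-i)$$
acts on $C_c^\infty(H,\chi)$ by $d\lambda$. It is a domain, since its associated graded algebra is $S(\mathfrak h_{\mathbb C}/\mathfrak u_{\mathbb C})$.

Take a circle datum $(X,\mathfrak v,\mathfrak j)$. For $Y\in\tilde{\mathfrak l}$, let $\omega(Y)\in\mathcal U_\chi$ be the symmetrized quadratic expression in $\mathfrak v$ with $[\omega(Y),v]=[Y,v]$ for all $v\in\mathfrak v$. Then $d\mu(Y)=d\pi(\omega(Y))$. The map $Y\mapsto Y-\omega(Y)$ extends to an embedding
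$$\iota:\mathcal U(\tilde{\mathfrak l})/(\mathbf e-i)\to\mathcal U_\chi,$$
and $\mathcal U_\chi$ is the tensor product of its image and the Weyl algebra of $\mathfrak v$. In the decomposition (1), $\iota(P)$ acts as $1\otimes d\lambda(P)$.

For $c\in\frac{\pi i}2\mathbb Z$, let $P_c$ be the central element of $\mathcal U(\mathfrak r)$ with Harish-Chandra image $\prod_w(wX-c)$, the product being over the complex Weyl group. Then $D=\iota(P_c)$ is central in $\mathcal U_\chi$. It is nonzero because $X\notin\mathbb R\mathbf e$.

Let $R$ be the identity component of the centralizer of $\mathfrak c$ in $\hat L$. It is closed with Lie algebra $\mathfrak r$, and $\exp2X=1$ in $R$. As a representation of $R$, the space $L^2(\hat L,\chi')$ is a multiple of $L^2(R,\chi')$. By (P2), for some $c$ the element $P_c$ acts by zero on a nonzero summand. For this $c$,
$$d\lambda(D)\,C_c^\infty(H,\chi)\ \text{ is not dense.}\tag{3}$$

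Let $\mathcal D_\ell$ be the set of all $D$ that arise in this way and satisfy (3). It is countable, since the circle data, with $X$ regarded in $\tilde{\mathfrak q}$, fall into countably many $H^0$-conjugacy classes, and $D$ is central. Its construction is equivariant under $\operatorname{Aut}(G)$.

For $D\in\mathcal D_\ell$, let $\mathcal R_D$ be the right ideal of $\mathcal U(\mathfrak g)$ generated by a lift of $D$ and by the elements $Y-i\ell(Y)$, $Y\in\mathfrak u$. The element $D$ is a polynomial in $\mathfrak v$, $\mathfrak s$ and $X$, and $d\delta$ vanishes on all of these. So $d\lambda(D)$ commutes with multiplication by $\delta$. Therefore
$$\delta\,(d\lambda(P)\phi)^\chi|_H\in d\lambda(D)\,C_c^\infty(H,\chi)\qquad(P\in\mathcal R_D,\ \phi\in C_c^\infty(G)).\tag{4}$$

**Step 2: fields of definition.** The set $\Sigma=\{X\in\mathfrak g\setminus\{0\}:\exp X=1\}$ is a countable union of adjoint orbits. Each of these orbits is semialgebraic. Indeed, $\mathfrak g=[\mathfrak g,\mathfrak g]+\ker\operatorname{ad}X$, so it is an orbit of the connected group with Lie algebra $\operatorname{ad}[\mathfrak g,\mathfrak g]$, and this Lie algebra is algebraic by Chevalley's theorem.

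Fix a basis of $\mathfrak g$. Choose a countable real closed field $k\subset\mathbb R$, containing the number $\pi$, over which $\mathfrak g$ and all these orbits are defined. Let $\mathcal U_k$ be the enveloping algebra of the resulting $k$-form of $\mathfrak g$. It is countable.

Each step of the descent is defined once we adjoin $\dim(\mathfrak u_{j+1}/\mathfrak u_j)$ values of $\ell$. So $\mathfrak h$, $\mathfrak u$ and $\ell|_{\mathfrak u}$ are defined over a real closed field $k'\subset\mathbb R$ of transcendence degree at most $e=\dim\mathfrak u$ over $k$.

By the Tarski–Seidenberg principle, the nonempty set $\Sigma\cap\mathfrak h$ has a $k'$-point $X$. Complete it to a circle datum over $k'$. This gives an element $D\in\mathcal D_\ell$ defined over $k'(i)$.

**Step 3: for this $D$, we have $\mathcal R_D\cap\mathcal U_k\ne0$.** This is a Gelfand–Kirillov dimension count. Let $d=\dim\mathfrak g$, and put
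$$M=\mathcal U(\mathfrak g)\Big/\sum_{Y\in\mathfrak u}(Y-i\ell(Y))\,\mathcal U(\mathfrak g).$$
This is a free left $\mathcal U_\chi$-module, so $D$ acts injectively on it.

Consider the images in $M$ of the elements $D^jP$, where $0\le j<n$ and $P$ is a Poincaré–Birkhoff–Witt monomial of degree at most $n$ in the fixed basis. This family has at least $n^{d+1}/d!$ members.

Rewrite them in a $k'$-basis of $\mathfrak g$ that begins with a basis of $\mathfrak u$. They become combinations of $O(n^{d-e})$ monomials in the remaining $d-e$ variables. The coefficients are polynomials over $k$, of degree $O(n)$, in a fixed finite subset of $k'(i)$. This is because each use of a structure constant, or of a value $i\ell(Y)$, lowers the degree of a monomial. Such coefficients lie in a $k$-space of dimension $O(n^e)$.

So the family spans a $k$-space of dimension $O(n^d)$. For large $n$ there is thus a relation $\sum_jD^jP_j=0$ in $M$, with $P_j\in\mathcal U_k$ not all zero. After cancelling a power of $D$, the first nonzero $P_j$ lies in $\mathcal R_D$.

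**Step 4: invariant ideals.** Fix $\ell\in\Omega$, and apply Steps 2 and 3 to $\vartheta^{-1}\ell$ for each $\vartheta\in\operatorname{Aut}(G)^0$. This shows that the sets
$$\{\vartheta\in\operatorname{Aut}(G)^0:\vartheta P\in\mathcal R_D\},\qquad0\ne P\in\mathcal U_k,\quad D\in\mathcal D_\ell,$$
cover $\operatorname{Aut}(G)^0$. They are countably many real analytic subsets of a connected manifold, so one of them is the whole group.

For $0\ne P\in\mathcal U_k$, the right ideal of $\mathcal U(\mathfrak g)$ generated by $\operatorname{Aut}(G)^0P$ is $\operatorname{ad}$-invariant, hence two-sided. Let $J_P$ be the intersection of its finitely many $\operatorname{Aut}(G)$-conjugates. It is nonzero, since $\mathcal U(\mathfrak g)$ is a domain. We have shown that for every $\ell\in\Omega$ there are $P$ and $D\in\mathcal D_\ell$ with $J_P\subset\mathcal R_D$.

The spaces $I^P=\operatorname{span}d\lambda(J_P)C_c^\infty(G)$ are countably many nonzero $\operatorname{Aut}(G)$-invariant ideals. Suppose all of them are dense. Since $\Omega$ has positive measure, Lemma 10 gives $\ell\in\Omega$ for which every $I^P_\ell$ is dense. This contradicts (3) and (4). So some $I^P$ is an obstruction. ∎

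**Proof of Theorem 1.** An almost connected group that is not a Lie group has a nontrivial compact normal subgroup, by the Gleason–Yamabe theorem. The functions invariant under it form a nonzero non-dense ideal. For Lie groups, combine Propositions 13, 14 and 15 with two observations. First, (A) depends only on $G^0$. Second, an obstruction for an open normal subgroup $N$ generates an ideal of $C_c(G)$ whose restriction to $N$ is that obstruction, so $G$ fails wPW. ∎

## 7. Infinitely many components

The same two observations prove necessity in Theorem 2. Sufficiency follows from Theorem 1 and the next proposition, applied with $N=G^0$. Its first step adapts the minimal support argument from the theory of prime crossed products [MP].

**Proposition 16.** *Let $N$ be an open normal subgroup of a Lie group $G$, and put $\Gamma=G/N$. Write $G_T$ for the preimage of $T\subset\Gamma$. If $G_F$ has wPW for every finite normal subgroup $F$ of $\Gamma$, including $F=1$, then $G$ has wPW.*

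*Proof.* Let $I\ne0$ be an ideal. Replace it by $\bar I\cap C_c(G)$, so that it is also stable under convolution. Write $I_T=I\cap C_c(G_T)$, and write $f_\gamma$ for the restriction of $f$ to $G_\gamma$.

Let $L^\infty(X)$ be the centre of $\lambda(N)''$. By (F1), it decomposes each $L^2(G_\gamma)$ as $\int_X^\oplus\mathcal H_{\gamma,x}$, where the $\mathcal H_{\gamma,x}$ are irreducible representations of $N\times N$. Since $N$ has wPW, we have:

* **(a)** A nonzero $f\in C_c(G_\gamma)$ is nonzero in almost every fibre.
* **(b)** If $J\ne0$ is a two-sided convolution ideal of $C_c(N)$, then $\phi\in\overline{\phi*J}$ for every $\phi\in L^2(G)$.

For (b), note that the weak closure of right convolution by $J$ is an ideal of the von Neumann algebra of $N$ with full central support, so it contains the identity. In particular, finite intersections of such ideals $J$ are nonzero.

**Step 1: for finite $T$, the fibres of $\overline{I_T}$ have almost everywhere constant length.** Choose $T_0\subset T$ maximal with $I_{T_0}=0$. For $t\in T\setminus T_0$ put $B_t=I_{T_0\cup\{t\}}$. Then $B_t\neq0$, and $f\mapsto f_t$ is injective on $B_t$.

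Fix $0\ne g\in B_t$. For $f\in B_t$ and $a\in C_c(G_{t^{-1}})$ we have
$$f*a*g_t=f_t*a*g,$$
since both sides lie in $B_t$ and have the same $t$-component. By continuity this holds for all $f\in\overline{B_t}$. By (b), it follows that $f\mapsto f_t$ is injective on $\overline{B_t}$. By (a), almost every fibre of $\overline{B_t}$ is therefore isomorphic to $\mathcal H_{t,x}$.

Let $J_t$ be the set of $b\in C_c(N)$ such that every element of $C_c(G_t)*b$ is the $t$-component of an element of $B_t$. This is a convolution ideal containing every $a*g_t$. So $J=\bigcap_tJ_t$ is nonzero. For $f\in I_T$ and $b\in J$, the function $f*b$ agrees outside $G_{T_0}$ with an element of $\sum B_t$, and hence equals it. By (b), $\sum B_t$ is dense in $\overline{I_T}$. So the length is $|T\setminus T_0|$ almost everywhere.

**Step 2: reduction to a locally finite group.** Let $\Gamma_1$ be the set of $\gamma$ with $L^2(G_\gamma)\cong L^2(N)$ as representations of $N\times N$. Equivalently, elements of $G_\gamma$ induce inner automorphisms of $\lambda(N)''$. So $\Gamma_1$ is a normal subgroup.

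Take $T$ with $I_T\ne0$, and $g\in B_t$ as above. If $g_\gamma\ne0$, then almost every fibre of $\overline{B_t}$ maps nontrivially to $\mathcal H_{\gamma,x}$. Hence $\mathcal H_{\gamma,x}\cong\mathcal H_{t,x}$ almost everywhere, and $\gamma\in\Gamma_1t$. Translating $g$ shows that $I_{\Gamma_1}\ne0$.

By Clifford–Mackey theory, the fibre of $L^2(G_{\Gamma_1})$ at $x$ is $\mathcal H_{1,x}\otimes\ell^2(\Gamma_1)$. Right translations act as tensor products, with a twisted right regular representation on the second factor. The fibre of $\overline{I_{\Gamma_1}}$ is $\mathcal H_{1,x}\otimes\mathcal M_x$, where $\mathcal M_x$ is right invariant and is the closure of its finitely supported vectors.

By (F1), the projection onto $\overline{I_{\Gamma_1}}$ lies in the von Neumann algebra generated by the right translations of $G_{\Gamma_1}$. So its fibres commute with twisted left translations on the second factor. Thus $\mathcal M_x$ is the closure of an ideal for a triple with quotient $\Gamma_1$. By Case 0 of Proposition 9, $\Lambda=\Lambda(\Gamma_1)$ controls it. Therefore $\overline{I_{\Gamma_1}}$ is stable under multiplication by $1_{G_\Lambda}$, and $I_\Lambda\ne0$.

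**Step 3: finite conjugacy classes.** Write $\Lambda$ as an increasing union of finite subgroups $F_n$. Let $p_n$ be the projection onto the closed span of the right $G$-translates of $I_{F_n}$. The $p_n$ increase to a projection $p$. Since $\Lambda$ is normal in $\Gamma$, $p$ commutes with all left and right translations.

Each diagonal block $1_{G_\gamma}p_n1_{G_\gamma}$ is an element of $L^\infty(X)$. It does not depend on $\gamma$, because right translations commute with $p_n$ and with $L^\infty(X)$. The sum of these blocks over $\gamma\in F_n$ is the length of the fibre of $\overline{I_{F_n}}$. By Step 1, they are therefore a scalar $c_n$. Let $c=\lim c_n$.

For $\gamma\notin F_n$,
$$\|1_{G_\gamma}\,p\,1_N\|^2=\|1_{G_\gamma}(p-p_n)1_N\|^2\le\|1_N(p-p_n)1_N\|=c-c_n .$$
So $\gamma\mapsto\|1_{G_\gamma}p1_N\|$ is a class function on $\Gamma$, supported in $\Lambda$, that tends to zero at infinity. It is therefore supported on the subgroup $W$ of elements of $\Lambda$ with finite conjugacy class in $\Gamma$. Hence $p$ commutes with $1_{G_W}$, and $I_W\ne0$.

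Since $\Lambda$ is locally finite, every finite subset of $W$ lies in a finite normal subgroup of $\Gamma$. So $I_F\neq0$ for some finite normal subgroup $F$. As $G_F$ has wPW, $\bar I$ contains $L^2(G_F)$, and therefore all of $L^2(G)$. ∎
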